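\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Complete splitting of fractional eigenvalues]{Complete splitting
of fractional Dirichlet eigenvalues\\ by a single small hole}
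\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that one small hole can make the entire Dirichlet spectrum of
the fractional Laplacian $(-\Delta)^s$ simple. If $s$ is irrational and
not a Liouville number, almost every ellipsoid is a universal hole: for
every bounded open set and every center, the removal of a dilated copy
of it leaves only simple eigenvalues, except for countably many
dilation factors. For spherical holes we give a sufficient condition
for the same conclusion which involves no eigenfunctions. For almost
every $s$, it holds at almost every center in all planar open sets, in
all convex polytopes, and in all smooth domains of $\R^3$ other than the
radial ones, where the conclusion is false. For every $s\in(0,1)$, we
find the leading term of each eigenbranch and an explicit family of
holes that splits all the eigenvalues of all domains.
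\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the following question: can all the Dirichlet
eigenvalues of the fractional Laplacian in a bounded open set
$\Omega\subset\R^N$ be made simple by removing one small hole, and which
holes have this effect?

For regular perturbations of the domain, generic simplicity goes back to
Micheletti \cite{Mic} and Uhlenbeck \cite{Uhl}, and it was extended to
$(-\Delta)^s$ in \cite{FGMP}. These results draw on an
infinite-dimensional supply of deformations. A hole $x_0+\e K$ depends
on finitely many parameters, and to first order it is a perturbation of
rank one. For the Laplacian, the first-order theory of Courtois
\cite{Cou} and Flucher \cite{Flu} accordingly separates just one branch
from a multiple eigenvalue. Abatangelo, L\'ena and Musolino
\cite{ALM,ALMc} showed that the other branches are grouped by the orders
of vanishing of the eigenfunctions at $x_0$. Within a group, they split
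if a certain matrix built from the eigenfunctions has distinct
eigenvalues. Abatangelo, Grossi and Li \cite{AGL} computed this matrix
for spherical holes. They observed that no position of a spherical hole
makes the spectrum of a three-dimensional ball simple, and they raised
the problem of finding the domains for which a generic position does.
Under Neumann conditions, a generically placed ball lowers the
multiplicity \cite{FLO}.

In the fractional case, the variation of a simple eigenvalue was
determined by Abatangelo, Felli and Noris \cite{AFN}. Our starting point
is the recent paper \cite{FRS} by Felli, Roychowdhury and Siclari, which
gives the first-order expansion of a multiple eigenvalue. It shows that,
when the hole shrinks to a generic point, the largest branch becomes
simple, while the variations of all the others are negligible with
respect to the capacity of the hole. Whether these remaining branches
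separate is not decided there.

Our main result, Theorem \ref{t:universal}, is that for almost every $s$
there are \emph{universal} shapes. A fixed generic ellipsoid splits every
eigenvalue of every bounded open set into simple ones, wherever it is
placed, and it makes the whole spectrum simple for all but countably
many sizes. No assumption is made on the boundary or on the
eigenfunctions. We are not aware of a result of this kind for any
elliptic operator, the Laplacian included. For balls, which are not
universal, we give a geometric criterion (Theorem \ref{t:criterion}).
From it we solve, for almost every $s$, the fractional version of the
problem in \cite{AGL} for arbitrary planar sets, for smooth sets in
$\R^3$, and for convex polytopes in any dimension (Theorem
\ref{t:balls}).

These theorems are not obtained by comparing leading coefficients, over
which one has no control once the shape and the center are fixed. We
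regard $\e$ and $t=\e^{N-2s}$ as independent complex variables. When $s$
is irrational, a branch that stays multiple as $\e\to0$ produces a
multiple component of the zero set of a Fredholm determinant in
$(\e,t,\lambda)$. We follow this component to large, unphysical values
of $t$. There it forces a finite matrix of derivatives of the regular
part of the resolvent to have a multiple eigenvalue for \emph{every}
$\lambda$. As $\lambda\to-\infty$, this matrix can be computed. Its
leading term does not depend on $\Omega$, which yields universality. Its
next term is an explicit integral over $\R^N\setminus\Omega$, produced by
the long jumps of the operator, and yields the criterion for balls.

The use of $\e$ and of a singular function of $\e$ as independent
variables comes from the functional analytic approach of Lanza de
Cristoforis, see \cite{DLM}. Two incommensurable powers of $\e$, with the
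resulting small divisors, appear in \cite{CDDM} for holes collapsing at a
corner. The passage from a degenerate limit to generic simplicity along
an analytic family follows Hillairet and Judge \cite{HJ}.

The argument just described does not apply to rational $s$, and in
particular not to $s=1/2$. For all $s\in(0,1)$ we prove weaker statements
(Theorems \ref{t:expansion} and \ref{t:alls}), in which the hole either
shrinks anisotropically or has a generic shape depending on $\Omega$ and
$x_0$.

\section{Statement of the main results}

\subsection{Statement of the problem}
Throughout, $N\ge2$, $s\in(0,1)$, and $\Omega\subset\R^N$ is a bounded
open set. If $O$ is a bounded open set or $O=\R^N$, let $\D(O)$ be the
completion of $C_c^\infty(O)$ for the norm $\|\cdot\|_s$ of the scalar
product
\[
(u,v)_s=\int_{\R^N}|\xi|^{2s}\mathcal Fu\,\overline{\mathcal Fv}\,d\xi
=\frac{C(N,s)}2\iint_{\R^{2N}}
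\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy .
\]
The Dirichlet eigenvalues
$0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ of $(-\Delta)^s$ are
those of this form on $\D(\Omega)$ relative to $L^2(\Omega)$. They form
the set $\spec(\Omega)$. For $K\subset O$ compact and $u$ smooth near
$K$, the fractional $u$-capacity of \cite{AFN} is the quadratic form
\[
\Cp_O(K,u)=\min\big\{\|w\|_s^2:\ w-\zeta u\in\D(O\setminus K)\big\},
\]
where $\zeta$ is a cut-off function equal to $1$ near $K$. Points have
zero capacity. Hence, see \cite{AFN}, $C_c^\infty(\Omega\setminus\{x_0\})$
is dense in $\D(\Omega)$, and
\begin{equation}\label{eq:stab}
\lambda_j(\Omega\setminus K(\e))\to\lambda_j(\Omega)
\quad\text{as }\e\to0
\end{equation}
whenever the compact sets $K(\e)$ shrink to a point $x_0\in\Omega$.

\begin{definition}
A family $K(\e)$ shrinking to a point of $\Omega$ \emph{splits the
spectrum of $\Omega$ completely} if, for every $j$, there is $\e_j>0$
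such that $\lambda_j(\Omega\setminus K(\e))$ is simple for $0<\e<\e_j$.
\end{definition}

Although $\e_j$ depends on $j$, for nested holes this property gives the
simplicity of all the eigenvalues at once.

\begin{proposition}\label{p:whole}
Let $K(\e)=x_0+A(\e)K$, where $K$ is compact and $A(\e)$ is an invertible
matrix, real analytic in $\e>0$. Assume that $K(\e)$ increases with $\e$,
lies in $\Omega$ for $\e<\e_0$, and splits the spectrum of $\Omega$
completely. Then, for all but countably many $\e\in(0,\e_0)$, every
eigenvalue of $\Omega\setminus K(\e)$ is simple.
\end{proposition}

This applies to $x_0+\e K$ whenever $K$ is star-shaped with respect to
the origin. We call \emph{shape} any compact subset of $\R^N$ with
nonempty interior.

\subsection{Orders of vanishing and reduced forms}\label{ss:reduced}
Let $W$ be a finite-dimensional Euclidean space of functions which are
smooth near a point, and suppose that only $0\in W$ vanishes there to
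infinite order. As in \cite{ALM}, the \emph{order decomposition} is
$W=\bigoplus_kW_k$, where $W_k$ is the orthogonal complement of the
functions of order $\ge k+1$ within those of order $\ge k$. For
$u=\sum u_k$ we set $u^\sharp=\sum u_k^\sharp$, where $u_k^\sharp$ is the
Taylor term of degree $k$ of $u_k\in W_k$. The map $u\mapsto u^\sharp$ is
injective.

Let $C$ be a symmetric bilinear form on a graded space $\bigoplus W_k$,
nondegenerate on $W_{<k}=\bigoplus_{j<k}W_j$. Its \emph{reduced form}
$C^{[k]}$ is the Schur complement on $W_k$ of the block $W_{<k}$. We
write $C(u)=C(u,u)$. If $C$ is positive definite, then
\[
C^{[k]}(u)=\min_{v\in W_{<k}}C(u+v),\qquad u\in W_k .
\]
A form on a Euclidean space is called \emph{simple} if its eigenvalues
are pairwise distinct.

We denote by $\PP_k$ the homogeneous polynomials of degree $k$, by
$\HH_k$ the harmonic ones, by $P_\alpha$ the coefficients of a polynomial
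$P$, and by $(P,Q)_\Sp$ the mean of $PQ$ over $\Sp^{N-1}$. The space
$\HH_k$ always carries this scalar product.

We fix $x_0\in\Omega$ and an eigenvalue
$\lambda_0=\lambda_{n_0}(\Omega)=\dots=\lambda_{n_0+m-1}(\Omega)$ of
multiplicity $m$, with eigenspace $E\subset L^2(\Omega)$. Eigenfunctions
are smooth in $\Omega$. One that vanishes to infinite order at $x_0$
vanishes near $x_0$ by \cite{FF}. It then vanishes identically, since
$u=(-\Delta)^su=0$ in a nonempty open set implies $u\equiv0$
\cite[Theorem 1.2]{GSU}. Thus $E$ has an order decomposition
$E=\bigoplus_{k\le k_0}E_k$ at $x_0$.

\subsection{Main results}
We begin with two results valid for every $s$. The first gives the
leading term of each branch. The case of a simple eigenvalue is in
\cite{AFN}, and the branch with $k=0$ is the one found in \cite{FRS}.

\begin{theorem}\label{t:expansion}
Let $K$ be a shape, let $C(u)=\Cp_{\R^N}(K,u^\sharp)$ for $u\in E$, and
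let $\mu_{k,i}>0$ be the eigenvalues of $C^{[k]}$. The $m$ eigenvalues of
$\Omega\setminus(x_0+\e K)$ converging to $\lambda_0$ are
\[
\lambda_0+(\mu_{k,i}+o(1))\,\e^{N-2s+2k}\quad\text{as }\e\to0,
\qquad 0\le k\le k_0,\quad 1\le i\le\dim E_k .
\]
\end{theorem}

\begin{theorem}\label{t:alls}
Let $s\in(0,1)$ and let $K$ be a shape.
\begin{enumerate}[\rm(i)]
\item Let $0<w_1<\dots<w_N$ be linearly independent over the field
$\Q(s)$. For every $\Omega$ and every $x_0\in\Omega$, the holes
$x_0+\diag(\e^{w_1},\dots,\e^{w_N})K$ split the spectrum of $\Omega$
completely.
\item Given $\Omega$ and $x_0\in\Omega$, the holes $x_0+\e\diag(a)K$
split the spectrum of $\Omega$ completely for almost every
$a\in(0,\infty)^N$.
\end{enumerate}
\end{theorem}

Our main result removes the dependence of the exceptional set in (ii) on
$\Omega$ and $x_0$. We consider the conditions
\begin{align}
&\dist(2sj,\Z)\ge c\,j^{-M}\quad\text{for some $c,M>0$ and all $j\ge1$},
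\tag{S1}\label{S1}\\
&e^{i\pi/s}\text{ is transcendental}.\tag{S2}\label{S2}
\end{align}
Condition \eqref{S1} says that $s$ is irrational and not a Liouville
number. Both conditions hold outside a set of Hausdorff dimension zero.
By the theorems of Liouville and Gelfond--Schneider, they hold for every
algebraic irrational $s$.

\begin{theorem}[Universal holes]\label{t:universal}
Let $s$ satisfy \eqref{S1} and let $K$ be a shape. There is a set
$\mathcal A\subset(0,\infty)^N$, depending only on $s$ and $K$, whose
complement is a countable union of proper real analytic subsets, with the
following property. For every $a\in\mathcal A$, every bounded open set
$\Omega$ and every $x_0\in\Omega$, the holes $x_0+\e\diag(a)K$ split the
spectrum of $\Omega$ completely.
\end{theorem}

Taking for $K$ the unit ball and using Proposition \ref{p:whole}, we
obtain the statement on ellipsoids announced above. The ball itself is
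not universal. To treat it, we introduce for $x\in\Omega$ and $l\ge1$
the quadratic forms
\begin{equation}\label{eq:Gl}
\Gamma_l(x)(Y)=\int_{\R^N\setminus\Omega}
Y\Big(\frac{w-x}{|w-x|}\Big)^2\frac{dw}{|w-x|^{2(N+2s+l)}},
\qquad Y\in\HH_l .
\end{equation}

\begin{theorem}\label{t:criterion}
Let $s$ satisfy \eqref{S1} and \eqref{S2}. If $\Gamma_l(x_0)$ is simple
for every $l\ge1$, then the balls $\overline B_\e(x_0)$ split the spectrum
of $\Omega$ completely.
\end{theorem}

For $N\ge3$, we call the principal curvatures
$\kappa_1,\dots,\kappa_{N-1}$ at a point \emph{independent} if no nonzero
homogeneous polynomial with rational coefficients vanishes at
$(\kappa_2-\kappa_1,\dots,\kappa_{N-1}-\kappa_1)$. This excludes a null
set of curvature vectors. For $N=3$ it means that $\kappa_1\ne\kappa_2$.

\begin{theorem}\label{t:balls}
Assume that one of the following holds:
\begin{enumerate}[\rm(a)]
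\item $N=2$;
\item $N\ge3$ and $\Omega$ is of class $C^2$ near some boundary point at
which the principal curvatures are independent;
\item $\Omega$ is a convex polytope;
\item $N=3$ and $\Omega$ is smooth and not radially symmetric.
\end{enumerate}
Let $s$ satisfy \eqref{S1}, \eqref{S2} and lie outside a countable set
depending on $\Omega$, which is empty in case {\rm(a)}. Then, for almost
every $x_0\in\Omega$, the balls $\overline B_\e(x_0)$ split the spectrum
completely, and all the eigenvalues of
$\Omega\setminus\overline B_\e(x_0)$ are simple for all but countably
many $\e<\dist(x_0,\partial\Omega)$.
\end{theorem}

The exception in (d) is necessary. If $N\ge3$ and $\Omega$ is radial,
then $\Omega\setminus\overline B_\e(x_0)$ is invariant under a circle of
rotations. If its spectrum were simple, all its eigenfunctions would be
invariant, contradicting their completeness. We do not classify the
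exceptional domains for $N\ge4$, and we do not know whether Theorems
\ref{t:universal}--\ref{t:balls} hold for rational $s$.

In Section \ref{s:hole} we reduce the eigenvalue problem to one for
distributions supported on the hole, and we prove Proposition
\ref{p:whole}. Section \ref{s:cap} contains the proofs of Theorems
\ref{t:expansion} and \ref{t:alls}. Section \ref{s:regular} studies the
regular part of the resolvent. The continuation argument, which is the
core of the paper, is carried out in Section \ref{s:cont}. Theorems
\ref{t:universal} and \ref{t:criterion} are proved in Section
\ref{s:universal}, and Theorem \ref{t:balls} in Section \ref{s:geo}.

\section{An equivalent formulation on the hole}\label{s:hole}

From now on $x_0=0$, except in Section \ref{s:geo}. All forms and
pairings are extended bilinearly to complex functions. Let
$q_\lambda(u,v)=(u,v)_s-\lambda\int uv$. For
$\lambda\in\C\setminus\spec(\Omega)$, define
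$R_\lambda:\D(\Omega)^*\to\D(\Omega)$ by
$q_\lambda(R_\lambda\phi,\cdot)=\phi$.

For $K$ compact, let $X_K$ be the Hilbert space of the elements of
$\D(\R^N)^*$ supported in $K$, with
$\|\phi\|^2=\langle\phi,(-\Delta)^{-s}\phi\rangle$. If $K\subset\Omega$,
multiplication by a cut-off function identifies $X_K$ with the
annihilator of $\D(\Omega\setminus K)$ in $\D(\Omega)^*$. Hence, for
$\lambda\notin\spec(\Omega)$, the $\lambda$-eigenspace of
$\Omega\setminus K$ is
\begin{equation}\label{eq:kernel}
\big\{R_\lambda\phi:\ \phi\in X_K,\
\langle\psi,R_\lambda\phi\rangle=0\text{ for all }\psi\in X_K\big\}.
\end{equation}
A counting argument of Birman--Schwinger type now gives each eigenvalue
variation up to a small relative error. For the Laplacian, compare
\cite{ALMc}.

\begin{lemma}\label{l:relative}
Let $K(\e)$ shrink to $0$, and let $\mu_1(\e)\le\dots\le\mu_m(\e)$ be the
eigenvalues of $\Cp_\Omega(K(\e),\cdot)$ on $E$. Then
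\[
\delta_i(\e):=\lambda_{n_0+i-1}(\Omega\setminus K(\e))-\lambda_0
=(1+o(1))\mu_i(\e)\quad\text{as }\e\to0 .
\]
\end{lemma}

\begin{proof}
Write $K=K(\e)$ and $\|\phi\|_*^2=\langle\phi,R_0\phi\rangle$. By
duality,
$\Cp_\Omega(K,u)=\sup_{\phi\in X_K}\langle\phi,u\rangle^2/\|\phi\|_*^2$.
For $\phi\in X_K$,
\[
\|R_0\phi\|_{L^2}=\sup_{\|f\|_{L^2}\le1}\langle\phi,R_0f\rangle
\le\eta\|\phi\|_*,\qquad
\eta:=\sup_{\|f\|_{L^2}\le1}\dist\big(R_0f,\D(\Omega\setminus K)\big).
\]
Since $R_0:L^2(\Omega)\to\D(\Omega)$ is compact and
$C_c^\infty(\Omega\setminus\{0\})$ is dense, $\eta\to0$ as $\e\to0$.

Let $\lambda=\lambda_0+\delta$, with
$0<2\delta<\lambda_{n_0+m}(\Omega)-\lambda_0$ and
$\lambda\notin\spec(\Omega\setminus K)$. Expanding in an orthonormal
basis $\{u_j\}$ of eigenfunctions of $\Omega$, we get, uniformly in
$\delta$,
\begin{equation}\label{eq:BS}
\langle\phi,R_\lambda\phi\rangle
=\sum_j\frac{\langle\phi,u_j\rangle^2}{\lambda_j(\Omega)-\lambda}
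=(1+O(\eta^2))\|\phi\|_*^2
-\frac1\delta\sum_{u_j\in E}\langle\phi,u_j\rangle^2 .
\end{equation}
The decomposition $\D(\Omega)=\D(\Omega\setminus K)\oplus R_\lambda X_K$
is direct and $q_\lambda$-orthogonal. So the negative index of
\eqref{eq:BS} on $X_K$ is the difference of the negative indices of
$q_\lambda$ on $\D(\Omega)$ and on $\D(\Omega\setminus K)$. By
\eqref{eq:stab}, it equals $\#\{i:\delta_i>\delta\}$ for small $\e$. The
nonzero eigenvalues of the last sum in \eqref{eq:BS}, relative to
$\|\cdot\|_*^2$, are the nonzero $\mu_i$. Therefore
\[
\#\{i:\mu_i>(1+C\eta^2)\delta\}\le\#\{i:\delta_i>\delta\}
\le\#\{i:\mu_i>(1-C\eta^2)\delta\}.
\]
Since $\delta_i\to0$, the lemma follows by varying $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:whole}]
Fix $\bar\e\in(0,\e_0)$ and $\chi\in C_c^\infty(\Omega)$ equal to $1$
near $K(\bar\e)$. For $\e$ near $\bar\e$, the diffeomorphism
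$\Phi(x)=x+\chi(x)(A(\e)A(\bar\e)^{-1}-I)x$ maps
$\Omega\setminus K(\bar\e)$ onto $\Omega\setminus K(\e)$. Its Jacobian and
the ratio $|\Phi(x)-\Phi(y)|^2/|x-y|^2$ extend holomorphically in $\e$,
and both are $1+O(|\e-\bar\e|)$ uniformly in $x,y$. So the pulled-back
Gagliardo and $L^2$ forms are analytic families of bounded forms on a
fixed space. By Rellich's theorem \cite[Chapter VII]{Kato}, the
eigenvalues below any given level are described near $\bar\e$ by finitely
many analytic functions. These are nondecreasing, because the ordered
eigenvalues are.

Fix $L>0$ and let $S$ be the set of $\e$ such that
$\Omega\setminus K(\e)$ has a multiple eigenvalue $\le L$. Only finitely
many indices $j$ are involved, since
$\lambda_j(\Omega\setminus K(\e))\ge\lambda_j(\Omega)$. Thus $S$ does not
accumulate at $0$. Suppose that $S$ has an accumulation point in
$(0,\e_0)$, and let $\bar\e$ be the smallest one. Two analytic branches
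then coincide near $\bar\e$ and are $\le L$ at $\bar\e$, hence also to
the left of $\bar\e$. This contradicts the choice of $\bar\e$. So $S$ is
countable, and we let $L\to\infty$.
\end{proof}

\section{Capacities of polynomials}\label{s:cap}

We need two facts from linear algebra. The first is essentially contained
in \cite{ALMc}.

\begin{lemma}\label{l:graded}
Let $W=\bigoplus W_k$ be an orthogonal decomposition of a
finite-dimensional Euclidean space. Let $Q_\e$ be quadratic forms such
that $Q_\e(\sum\e^{-k}u_k)\to C(\sum u_k)$ as $\e\to0$, with $C$ positive
definite. Then the eigenvalues of $Q_\e$ are $\e^{2k}(\mu+o(1))$, where
$\mu$ runs over the eigenvalues of the forms $C^{[k]}$.
\end{lemma}

\begin{proof}
Completing squares gives
$C(u)=\sum_kC^{[k]}(u_k+\sum_{j>k}B_{kj}u_j)$ for some linear maps
$B_{kj}:W_j\to W_k$. Hence, uniformly in $u$,
\[
Q_\e(u)=(1+o(1))\,C\Big(\sum_k\e^ku_k\Big)
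=(1+o(1))\sum_k\e^{2k}C^{[k]}(v_k),\qquad
v_k=u_k+\sum_{j>k}\e^{j-k}B_{kj}u_j .
\]
The map $u\mapsto v$ tends to the identity, and the min-max principle
gives the result.
\end{proof}

\begin{lemma}\label{l:echelon}
Let $W$ be a finite-dimensional space of polynomials with a scalar
product. Let $C_n(P)\asymp\sum_\alpha\varrho_{\alpha,n}P_\alpha^2$ on $W$,
uniformly in $n$, where the weights are positive and
$\varrho_{\alpha,n}/\varrho_{\beta,n}$ tends to $0$ or to $\infty$
whenever $\alpha\ne\beta$. Then the ratio of any two consecutive
eigenvalues of $C_n$ diverges. If $W=\bigoplus W_k$ with
$W_k\subset\PP_k$, then $C_n^{[k]}$ satisfies the same estimate, and hence
the same conclusion, on $W_k$.
\end{lemma}

\begin{proof}
Order the monomials by decreasing weight. Choose a basis
$P^1,\dots,P^d$ of $W$ in echelon form, with leading monomials
$\alpha^1,\dots,\alpha^d$. On the span of $P^i,\dots,P^d$ we have
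$C_n(P)\lesssim\varrho_{\alpha^i,n}|P|^2$. On the span of $P^1,\dots,P^i$,
the coefficients $P_{\alpha^1},\dots,P_{\alpha^i}$ determine $P$, so that
$C_n(P)\gtrsim\varrho_{\alpha^i,n}|P|^2$. Thus the $i$-th largest
eigenvalue is comparable to $\varrho_{\alpha^i,n}$. The last assertion
follows from the minimum formula for $C_n^{[k]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:expansion}]
By scaling,
\[
\e^{2s-N}\Cp_\Omega\Big(\e K,\sum\e^{-k}u_k\Big)
=\Cp_{\Omega/\e}\Big(K,\sum\e^{-k}u_k(\e\,\cdot)\Big).
\]
The last function tends to $u^\sharp$ in $C^1_{\rm loc}$, and
$\Cp_{\Omega/\e}(K,f)\le\|\zeta f\|_s^2$ for a fixed cut-off $\zeta$.
Moreover $\Cp_{\Omega/\e}(K,u^\sharp)\to\Cp_{\R^N}(K,u^\sharp)$, since
$C_c^\infty(\R^N\setminus K)$ is dense in $\D(\R^N\setminus K)$. The limit
form is positive definite because $K$ has interior points. Lemmas
\ref{l:graded} and \ref{l:relative} complete the proof.
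\end{proof}

Next we estimate the capacity of a polynomial on a flattened shape. Let
$A=\diag(a)$, with $a_1\ge\dots\ge a_N>0$, and let $h=a_N/a_{N-1}$. Set
\[
\gamma=\begin{cases}1&\text{if }s<\frac12,\\
(1+|\log h|)^{-1}&\text{if }s=\frac12,\\
h^{2s-1}&\text{if }s>\frac12,\end{cases}
\qquad\qquad
\gamma_\alpha=\begin{cases}\gamma&\text{if }\alpha_N=0,\\
1&\text{if }\alpha_N\ge1.\end{cases}
\]

\begin{lemma}\label{l:flat}
Let $K$ be a shape and $d\in\N$. There is $R>0$ such that, uniformly in
$a$, in $O\supset B_{Ra_1}$, and in the polynomials $P$ of degree $\le d$,
\[
\Cp_O(AK,P)\asymp a_N^{-2s}\det A\,
\sum_\alpha\gamma_\alpha a^{2\alpha}P_\alpha^2 .
\]
Moreover,
$\Cp_O(AK,u)\lesssim a_N^{-2s}\det A\,\|u(A\,\cdot)\|^2_{C^1(B_R)}$ for
smooth $u$.
\end{lemma}

\begin{proof}
After the substitution $x=Ay$, the datum is $p(y)=P(Ay)$ and the energy is
$a_N^{-2s}\det A\,\mathcal E(w)$, where
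\[
\mathcal E(w)=\int\mathfrak m\,|\mathcal Fw|^2d\xi,\qquad
(h^2\xi_{N-1}^2+\xi_N^2)^s\le\mathfrak m(\xi):=|a_NA^{-1}\xi|^{2s}
\le h^{2s}|\xi'|^{2s}+|\xi_N|^{2s}.
\]

\emph{Upper bound.} A fixed cut-off gives the last assertion. It also
gives the bound for each monomial $y^\alpha$ with $\gamma_\alpha=1$. If
$\alpha_N=0$ and $s\ge\frac12$, we take $w=y^\alpha\chi(y')\eta(y_N)$,
where $\chi$ is fixed and $\chi\eta=1$ near $K$. Then
\[
\mathcal E(w)\lesssim h^{2s}\|\eta\|_{L^2(\R)}^2+\|\eta\|^2_{\dot H^s(\R)}.
\]
Let $\eta_0$ be a fixed cut-off. For $s>\frac12$, the choice
$\eta=\eta_0(h\,\cdot)$ gives $\mathcal E(w)\lesssim h^{2s-1}$. For
$s=\frac12$, take $\eta=J^{-1}\sum_{j=1}^J\eta_0(2^{-j}\cdot)$, with
$J=\lfloor1+\frac12\log_2(1/h)\rfloor$. The $\dot H^{1/2}$ product of the
terms $i$ and $j$ is $O(2^{-|i-j|})$, so
$\mathcal E(w)\lesssim h^{1/2}+J^{-1}\lesssim\gamma$. In the original
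variables, all these functions are supported in $B_{Ra_1}$.

\emph{Lower bound.} Choose $\phi_\alpha\in C_c^\infty(\mathring K)$ with
$\int\phi_\alpha p=p_\alpha$ for all $p$ of degree $\le d$. If
$\alpha_N\ge1$, we may take
$\phi_\alpha=-\alpha_N^{-1}\partial_N\phi_{\alpha-e_N}$. Every admissible
$w$ satisfies
\[
p_\alpha^2=\Big(\int\phi_\alpha w\Big)^2\le
\mathcal E(w)\int\frac{|\mathcal F\phi_\alpha|^2}
{(h^2\xi_{N-1}^2+\xi_N^2)^s}\,d\xi .
\]
For $\alpha_N\ge1$, the last integral is bounded thanks to the factor
$\xi_N^2$ in the numerator. For $\alpha_N=0$, integration in $\xi_N$ gives
at most a rapidly decaying function of $\xi'$ times $1$,
$1+\big|\log|h\xi_{N-1}|\big|$ or $|h\xi_{N-1}|^{1-2s}$, according as
$s<\frac12$, $s=\frac12$ or $s>\frac12$. So the integral is
$O(1/\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:alls}]
(i) Let $a_i=\e^{w_i}$. Up to a logarithm, the weight
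$\gamma_\alpha a^{2\alpha}$ is a power of $\e$, with exponent
$2\alpha\cdot w$ or $2\alpha\cdot w+(2s-1)^+(w_N-w_{N-1})$. These exponents
are pairwise distinct, by the independence of the $w_i$ and because
$(2s-1)^+<1$.

For $d\ge k_0$, the map sending $u\in E$ to its Taylor polynomial $T_du$
of degree $d$ is injective. By Lemma \ref{l:flat}, after division by
$a_N^{-2s}\det A\,\|u\|_{L^2}^2$, the capacity of $T_du$ is at least
$c\,\e^{(2k_0+1)w_N}$, while that of $u-T_du$ is $O(\e^{2(d+1)w_1})$.
Fixing $d$ large, we get
\[
\Cp_\Omega(AK,u)\asymp a_N^{-2s}\det A\sum_\alpha
\gamma_\alpha a^{2\alpha}(T_du)_\alpha^2\qquad\text{on }E .
\]
Lemmas \ref{l:echelon} and \ref{l:relative} give (i).

(ii) The number $\Cp_{\R^N}(AK,P)/\det A$ is the minimum of
$\int|A^{-1}\xi|^{2s}|\mathcal Fw|^2$ over
$\zeta P(A\,\cdot)+\D(\R^N\setminus K)$. These coercive forms depend
analytically on $a$, and so does the minimum. Thus the discriminant of
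each form $C^{[k]}$ in Theorem \ref{t:expansion}, for the shape $AK$, is
real analytic on $(0,\infty)^N$. By Lemmas \ref{l:flat} and
\ref{l:echelon}, it is nonzero at $a=(\e^{w_1},\dots,\e^{w_N})$ for small
$\e$. It suffices to discard its zeros, for all $\lambda_0$ and $k$.
\end{proof}

\section{The regular part of the resolvent}\label{s:regular}

In Sections \ref{s:regular}--\ref{s:universal} we assume \eqref{S1} and
set $\theta=\pi/(2s)$. Note that $\sin(n\theta)\ne0$ for all integers
$n\ne0$. Let $f^\vee$ denote the convolution kernel of the Fourier
multiplier $f$, and let
\[
b_n(x)=\frac1{(2\pi)^N(2n)!}\int_{\Sp^{N-1}}(i\,\omega\cdot x)^{2n}d\omega .
\]
For $j\ge1$ and $\Lambda>0$, we define
\[
I_j=\big(\mathbf 1_{|\xi|>\Lambda}|\xi|^{-2sj}\big)^\vee
+\sum_{n\ge0}\frac{\Lambda^{N+2n-2sj}}{N+2n-2sj}\,b_n .
\]
The series is an entire function. Polar coordinates show that $I_j$ does
not depend on $\Lambda$. Hence it is homogeneous of degree $2sj-N$, and
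$I_1$ is the kernel of $(-\Delta)^{-s}$. By \eqref{S1}, for every
$\Lambda$ the form $\langle\psi,I_j*\phi\rangle$ has norm at most
$C_{\Lambda,K}\,j^M\Lambda^{-2sj}$ on $X_K$. Therefore
\[
g_\lambda=\sum_{j\ge1}\lambda^{j-1}I_j
\]
defines an entire family of bounded forms on $X_K$. If
$|\lambda|<\Lambda^{2s}$, then
\begin{equation}\label{eq:g}
g_\lambda=G^\Lambda_\lambda+\sum_{n\ge0}b_n\sum_{j\ge1}
\frac{\lambda^{j-1}\Lambda^{N+2n-2sj}}{N+2n-2sj},\qquad
G_\lambda^\Lambda:=\Big(\frac{\mathbf 1_{|\xi|>\Lambda}}
{|\xi|^{2s}-\lambda}\Big)^\vee .
\end{equation}

\begin{lemma}\label{l:H}
For every $L>0$ there are $\rho>0$ and a function $H_\lambda(y,z)$,
holomorphic for $y,z\in\C^N$, $|y|,|z|<\rho$, $|\lambda|<L$,
$\lambda\notin\spec(\Omega)$, such that
\begin{equation}\label{eq:H}
\langle\psi,R_\lambda\phi\rangle=\langle\psi,g_\lambda*\phi\rangle
+\langle\psi\otimes\phi,H_\lambda\rangle
\end{equation}
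for all $\phi,\psi\in\D(\R^N)^*$ supported in $B_\rho$. If $\lambda_0<L$,
then near $\lambda_0$ the function $H_\lambda$ is the sum of a holomorphic
function and of
$(\lambda_0-\lambda)^{-1}\sum_{i=1}^mf_i(\lambda,y)f_i(\lambda,z)$, with
$f_i$ holomorphic.
\end{lemma}

\begin{proof}
Let $\Lambda^{2s}=2L$, $G=G_\lambda^\Lambda$, and let
$\chi\in C_c^\infty(\Omega)$ be equal to $1$ on $B_{2r}$. For $\phi$
supported in $B_r$, set
\[
w_\phi=G*\phi,\quad
\Theta_\phi=(\mathbf 1_{|\xi|<\Lambda})^\vee*\phi,\quad
U_\phi=(1-\chi)w_\phi,\quad
T_\phi=\Theta_\phi+((-\Delta)^s-\lambda)U_\phi .
\]
Then $w_\phi\in H^s(\R^N)$ and
$((-\Delta)^s-\lambda)w_\phi=\phi-\Theta_\phi$. It follows that
$R_\lambda\phi=\chi w_\phi+R_\lambda T_\phi$, and so
\[
\langle\psi,R_\lambda\phi\rangle=\langle\psi,w_\phi\rangle
+\langle T_\phi,R_\lambda\psi\rangle
=\langle\psi,w_\phi\rangle+\langle T_\phi,w_\psi-U_\psi\rangle
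+\langle T_\phi,R_\lambda T_\psi\rangle .
\]
We have $\langle\Theta_\phi,w_\psi\rangle=0$ and
$\langle\psi,U_\phi\rangle=0$, by disjointness of supports in frequency
and in space respectively. Hence
\begin{equation}\label{eq:param}
\langle\psi,R_\lambda\phi\rangle-\langle\psi,G*\phi\rangle
=-\langle\Theta_\phi,U_\psi\rangle-\langle\Theta_\psi,U_\phi\rangle
-q_\lambda(U_\phi,U_\psi)+\langle T_\phi,R_\lambda T_\psi\rangle .
\end{equation}

We claim that, uniformly for $|\lambda|<L$,
\begin{equation}\label{eq:analytic}
\|\partial^\alpha G\|_{L^2(|x|>r)}\le(Cn)^n,\qquad n=|\alpha|\ge1 .
\end{equation}
By \cite[Theorem 1.4.2]{Hor}, there is a cut-off $\zeta_n$, equal to $1$
for $|\xi|\le2\Lambda+n$ and to $0$ for $|\xi|\ge2\Lambda+2n$, with
$|\partial^\beta\zeta_n|\le C^{|\beta|}$ for $|\beta|\le2n+2N$. Let $f$
be the multiplier of $G$. Clearly
$\|\xi^\alpha\zeta_nf\|_{L^2}\le(Cn)^n$. Cauchy's estimates give
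$|\partial^\beta(\xi^\alpha f)|\le
C^{n+|\beta|}|\beta|!\,|\xi|^{n-|\beta|}$ for $|\xi|\ge2\Lambda$. By
Leibniz's rule,
$\|\Delta^{n+N}(\xi^\alpha(1-\zeta_n)f)\|_{L^2}\le(Cn)^n$. This bounds the
corresponding part of $|x|^{2n+2N}\partial^\alpha G$ in $L^2$, and proves
\eqref{eq:analytic}.

By \eqref{eq:analytic}, $U(z)=(1-\chi)G(\cdot-z)$ extends to a holomorphic
function of $(z,\lambda)$, for $|z|<\rho$ and $|\lambda|<L$, with values
in $H^1(\R^N)$. The function
$\Theta(z)=(\mathbf 1_{|\xi|<\Lambda})^\vee(\cdot-z)$ is entire with values
in $L^2(\R^N)$. Moreover $U_\phi=\langle\phi,U(\cdot)\rangle$ and
$\Theta_\phi=\langle\phi,\Theta(\cdot)\rangle$. Thus the right-hand side
of \eqref{eq:param} has a holomorphic kernel, and \eqref{eq:H} follows
from \eqref{eq:g}. The singularity at $\lambda_0$ comes only from the pole
of $R_\lambda$ in the last term, and it has the stated form.
\end{proof}

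Identity \eqref{eq:H} determines the germ of $H_\lambda$. Hence
\[
h_\lambda(P,Q)=P(\partial_y)Q(\partial_z)H_\lambda(0,0)
\]
is a well-defined symmetric form on polynomials, holomorphic in
$\lambda$ on the connected set $\C\setminus\spec(\Omega)$.

\begin{lemma}\label{l:infty}
Let $P\in\PP_d$, $Q\in\PP_{d'}$ and $\lambda=-\tau^{2s}$. As
$\tau\to+\infty$,
\begin{equation}\label{eq:infty}
\tilde h_\tau(P,Q):=\tau^{2s-N-d-d'}h_\lambda(P,Q)
=h^\infty(P,Q)-\tau^{-N-4s-d-d'}\big(\Gamma(P,Q)+o(1)\big),
\end{equation}
where, with $\mathsf k(x)=C(N,s)|x|^{-N-2s}$,
\[
h^\infty(P,Q)=\frac{|\Sp^{N-1}|}{(2\pi)^N}\,
\frac{i^{\,d-d'}\,\theta\,(P,Q)_\Sp}{\sin((N+d+d')\theta)},\qquad
\Gamma(P,Q)=\int_{\R^N\setminus\Omega}
P(-\partial)\mathsf k\;Q(-\partial)\mathsf k\,dx .
\]
\end{lemma}

\begin{proof}
Let $G=((|\xi|^{2s}-\lambda)^{-1})^\vee$. By \eqref{eq:g},
$G-g_\lambda=\sum_nf(N+2n)b_n$, where
\[
f(\nu)=\int_0^\Lambda\frac{r^{\nu-1}}{r^{2s}-\lambda}\,dr
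-\sum_{j\ge1}\frac{\lambda^{j-1}\Lambda^{\nu-2sj}}{\nu-2sj}
\]
is meromorphic for $\operatorname{Re}\nu>0$. For $0<\nu<2s$,
\[
f(\nu)=\int_0^\infty\frac{r^{\nu-1}}{r^{2s}+\tau^{2s}}\,dr
=\frac{\theta\,\tau^{\nu-2s}}{\sin(\nu\theta)},
\]
and the last expression remains valid by analytic continuation. So
$(G-g_\lambda)(y-z)$ contributes exactly $h^\infty$ to $\tilde h_\tau$.

Next, $\lambda^2G=|\lambda|\delta_0-
\big(|\xi|^{2s}(1+|\xi|^{2s}/|\lambda|)^{-1}\big)^\vee$. The last symbol
tends to $|\xi|^{2s}$ as $\lambda\to-\infty$, and its derivatives are
uniformly $O(|\xi|^{2s-|\beta|})$. We split it with a fixed cut-off and
apply a high power of $\Delta_\xi$ to the outer part. Dominated
convergence then gives
\begin{equation}\label{eq:jump}
\lambda^2\partial^\alpha G\to\partial^\alpha\mathsf k
\quad\text{in }L^2(|x|>r),\quad\text{for every }\alpha .
\end{equation}

Since $\lambda<0$, identity \eqref{eq:param} also holds with $\Lambda=0$
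and $\Theta=0$. It shows that
$H_\lambda(y,z)=(G-g_\lambda)(y-z)-B(y,z)$, where
\[
P(\partial_y)P(\partial_z)B(0,0)=\min_{v\in\D(\Omega)}q_\lambda(V-v,V-v),
\qquad V=(1-\chi)P(-\partial)G .
\]
After multiplication by $|\lambda|^3$, this minimum becomes
\[
\min_{v\in\D(\Omega)}\Big(\|\lambda^2V-v\|_{L^2(\R^N)}^2
+|\lambda|^{-1}\|\lambda^2V-v\|_s^2\Big).
\]
By \eqref{eq:jump} and the density of $\D(\Omega)$ in $L^2(\Omega)$, it
tends to $\Gamma(P,P)$. This holds for every real polynomial $P$, and
polarization completes the proof.
\end{proof}

\section{Continuation of multiple eigenbranches}\label{s:cont}

Fix a shape $K$ and let $X=X_K$. Define $e_\alpha\in X$ by
$(e_\alpha,\phi)_X=\langle\phi,y^\alpha\rangle/\alpha!$. These vectors
are linearly independent, since $K$ has interior points. Let $X_{\le k}$
be the span of $\{e_\alpha:|\alpha|\le k\}$, let
$X_k=X_{\le k}\ominus X_{\le k-1}$, and let $\Pi_k$ be the orthogonal
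projection onto $X_k$. We identify $X_k$ with $\PP_k$ through
\[
\phi\mapsto P_\phi(\xi)=\sum_{|\alpha|=k}(e_\alpha,\phi)_X\,\xi^\alpha,
\]
and we denote by $\sigma_k$ the resulting scalar product on $\PP_k$. When
$h_\lambda$ is nondegenerate on $\PP_{<k}$, let $M_k(\lambda)$ be the
operator representing $h_\lambda^{[k]}$ with respect to $\sigma_k$.

\begin{proposition}\label{p:key}
Assume that, for every $k$, there is $\lambda\in\C\setminus\spec(\Omega)$
such that $M_k(\lambda)$ is defined and has pairwise distinct
eigenvalues. Then the holes $\e K$ split the spectrum of $\Omega$
completely.
\end{proposition}

\begin{proof}
Recall that $k_0$ bounds the orders of vanishing in $E$. By assumption,
$\det(h_\lambda|_{\PP_{<k}})$ and the discriminant of $M_k(\lambda)$ are
nonzero meromorphic functions on $\C\setminus\spec(\Omega)$. So we can
choose discs $D\Subset D'$ centered at $\lambda_0$, with
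$\overline{D'}\cap\spec(\Omega)=\{\lambda_0\}$, such that
\begin{equation}\label{eq:circle}
M_k(\lambda)\text{ is defined and has distinct eigenvalues for all }
\lambda\in\partial D\text{ and }k\le k_0+1 .
\end{equation}

\smallskip\noindent
\emph{Step 1: a determinant in three variables.} Let $S(\mu)$ be the
operator on $X$ representing $\langle\psi,g_\mu*\phi\rangle$. It is entire
in $\mu$, and $S(0)=I$. The kernel $H_\lambda(\e y,\e z)$ is represented by
\[
\mathbf H(\e,\lambda)=\sum_{\alpha,\beta}\e^{|\alpha|+|\beta|}\,
h_\lambda(\xi^\alpha,\xi^\beta)\,e_\alpha\otimes e_\beta .
\]
We have $\|e_\alpha\|\le C^{|\alpha|+1}/\alpha!$. By Lemma \ref{l:H} and
Cauchy's estimates, the series converges geometrically in trace norm for
small complex $\e$. For small $\delta>0$, consider the connected Reinhardt
domains
\[
\U=\big\{(\e,t)\in\C^2:\ 0<|\e|<\delta,\ \
\delta^{-1}|\e|^N<|t|<|\e|^{-2k_0-1}\big\},\qquad
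\U_0=\U\cap\{|t|<\delta\},
\]
and the function
\[
F(\e,t,\lambda)=(\lambda-\lambda_0)^m
\det\Big(I+t\,S\big(\lambda\e^N/t\big)^{-1}\mathbf H(\e,\lambda)\Big).
\]
It is holomorphic on $\U\times D'$, because the singular part of
$\mathbf H$ is $(\lambda_0-\lambda)^{-1}$ times an operator of rank at
most $m$. On $\U_0\times\partial D$ the determinant is close to $1$. So,
for $(\e,t)\in\U_0$, the function $F$ has exactly $m$ zeros in $D$. Their
discriminant $\Delta(\e,t)$ is bounded and holomorphic on $\U_0$.

We call \emph{real curve} the set of points $(\e,\e^{N-2s})\in\U_0$ with
$\e>0$ small. Define $\phi_\e\in X_{\e K}$ by
$\langle\phi_\e,f\rangle=\langle\phi,f(\e\,\cdot)\rangle$. On the real
curve, \eqref{eq:H} and the homogeneity of the $I_j$ give
\[
\langle\psi_\e,R_\lambda\phi_\e\rangle
=t^{-1}\big(\psi,[S(\lambda\e^N/t)+t\,\mathbf H(\e,\lambda)]\phi\big)_X .
\]
By Theorem \ref{t:expansion}, the $m$ eigenvalues of
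$\Omega\setminus\e K$ in $D$ differ from $\lambda_0$. By
\eqref{eq:kernel}, each is a zero of $F$ of order at least its
multiplicity. Hence, on the real curve, these eigenvalues are exactly the
zeros of $F$ in $D$.

\smallskip\noindent
\emph{Step 2: if $\delta$ is small, $F$ and $\partial_tF$ have no common
zero in $\U\times\partial D$.} Otherwise there is a sequence of common
zeros along which $\e\to0$, $\e^N/t\to0$, $t\e^{2k_0+2}\to0$ and
$\lambda\to\lambda_*\in\partial D$. Choose square roots of $t$. Along a
subsequence, there are $k\le k_0+1$ and $c\in\C$ such that
\[
t^{1/2}\e^k\to c,\qquad |t^{1/2}\e^j|\to\infty\quad\text{for }0\le j<k .
\]
Let $J$ be the operator equal to $(t^{1/2}\e^j)^{-1}$ on $X_j$ for $j<k$,
and to the identity on the orthogonal complement. Since
$e_\alpha\in X_{\le|\alpha|}$, the vector $t^{1/2}\e^{|\alpha|}Je_\alpha$
tends to $\Pi_{|\alpha|}e_\alpha$ if $|\alpha|<k$, and to
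$c\,\Pi_ke_\alpha$ if $|\alpha|=k$. If $|\alpha|>k$, its norm is at most
$C|\e|^{|\alpha|-k}\|e_\alpha\|$.

For $z\in\C$ near $1$, set
$\mathbf A(z)=S(\lambda\e^N/(zt))+zt\,\mathbf H(\e,\lambda)$. By the above,
$J\mathbf A(z)J$ converges in norm, uniformly in $z$, to the direct sum of
the identity of $X_{\le k}^\perp$ and of the operator
\[
\begin{pmatrix}z\,h_{11}&zc\,h_{12}\\ zc\,h_{21}&I+zc^2h_{22}\end{pmatrix}
\quad\text{on }\PP_{<k}\oplus\PP_k,
\]
where $h_{ij}$ are the blocks of $h_{\lambda_*}$. The determinant of this
matrix is
\begin{equation}\label{eq:limdet}
\det(z\,h_{11})\,\det\big(I+zc^2M_k(\lambda_*)\big).
\end{equation}
Let $\mathbf A'(z)$ be the direct sum of the identity of $X_{\le k}$ and of
the compression of $\mathbf A(z)$ to $X_{\le k}^\perp$. It is eventually
invertible, and $\mathbf A-\mathbf A'$ has finite rank. In
\[
\det(S^{-1}\mathbf A)=\det(S^{-1}\mathbf A')\det(\mathbf A'^{-1}\mathbf A),
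\]
the first factor does not vanish. The second is the determinant of the
Schur complement of $\mathbf A(z)$ on $X_{\le k}$. After multiplication by
$(\det J|_{X_{\le k}})^2$, it converges to \eqref{eq:limdet} uniformly
near $z=1$. Since $F(\e,zt,\lambda)$ vanishes to second order at $z=1$, so
does \eqref{eq:limdet}. This contradicts \eqref{eq:circle}. We now fix
$\delta$.

\smallskip\noindent
\emph{Step 3: bounded functions on the real curve.} Let
$f=\sum_{i,j\in\Z}f_{ij}\e^it^j$ be bounded and holomorphic on $\U_0$. For
$\vartheta\in(0,N)$ and small $r$, the torus $|\e|=r$, $|t|=r^\vartheta$
lies in $\U_0$. Letting $r\to0$ in Cauchy's estimates, we get
\begin{equation}\label{eq:cone}
f_{ij}\ne0\quad\Longrightarrow\quad i+\vartheta j\ge0 .
\end{equation}
Thus $i\ge0$ and $i+Nj\ge0$ whenever $f_{ij}\neq0$. It follows that only
finitely many of the corresponding exponents $i+(N-2s)j$ lie below any
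given bound. They are pairwise distinct, since $s\notin\Q$. The series
converges absolutely at each point of the real curve. Hence, if
$f\not\equiv0$, there is a pair $(i,j)$ with $f_{ij}\ne0$ and
\begin{equation}\label{eq:lead}
f(\e,\e^{N-2s})=(f_{ij}+o(1))\,\e^{i+(N-2s)j}\quad\text{as }\e\to0^+ .
\end{equation}
If $f$ is bounded and holomorphic on all of $\U$, then \eqref{eq:cone}
holds for every $\vartheta\in(-2k_0-1,N)$.

\smallskip\noindent
\emph{Step 4: conclusion.} Suppose that $\Omega\setminus\e K$ has a
multiple eigenvalue in $D$ along a sequence $\e\to0$. By Steps 1 and 3,
$\Delta\equiv0$ on $\U_0$. So the analytic set
\[
\{F=\partial_\lambda F=0\}\subset\U\times D'
\]
has a point with $\lambda\in D$ above every point of $\U_0$. By Sard's
theorem, it has a two-dimensional irreducible component $Z$ containing the
graph of a holomorphic function $\lambda(\e,t)\in D$, defined on some open
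subset of $\U_0$. Differentiating $F(\e,t,\lambda(\e,t))=0$, we see that
$\partial_tF=0$ on this graph, and hence on $Z$.

By Step 2, $Z$ does not meet $\U\times\partial D$. Being connected, it lies
in $\U\times D$. The projection $Z\to\U$ is therefore proper with finite
fibers, so it is a finite branched covering of all of $\U$, see
\cite[Chapter 1]{Chi}. Let $f(\e,t)$ be the sum of $\lambda-\lambda_0$
over the fiber, with multiplicities. Then $f$ is bounded and holomorphic
on $\U$.

On the real curve, $f$ is a sum of a fixed positive number of eigenvalue
variations. By Theorem \ref{t:expansion}, there is $k\le k_0$ such that
$f\asymp\e^{N-2s+2k}$ along a sequence $\e\to0$. Since $s\notin\Q$,
\eqref{eq:lead} gives $f_{2k,1}\ne0$. This contradicts \eqref{eq:cone} with
$\vartheta=-2k_0-\frac12$. Thus the $m$ eigenvalues near $\lambda_0$ are
simple for all small $\e$, and $\lambda_0$ was arbitrary.
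\end{proof}

\section{Universal holes and spherical holes}\label{s:universal}

We verify the assumption of Proposition \ref{p:key} as
$\lambda\to-\infty$. Recall that
$\PP_k=\bigoplus_{l+2n=k}|\xi|^{2n}\HH_l$. We write $P=\sum_nP^{(n)}$ for
this decomposition.

\begin{lemma}\label{l:cauchy}
The form $h^\infty$ is nondegenerate on $\PP_{\le k}$ for every $k$, and
there is $c_k\neq0$ such that
\[
(h^\infty)^{[k]}(P,Q)=c_k\sum_{n}\nu_{k,n}\,(P^{(n)},Q^{(n)})_\Sp,
\qquad
\nu_{k,n}=\prod_{j=1}^n\frac{\sin^2(2j\theta)}{\sin^2((N+2k-2j)\theta)}>0 .
\]
If $Y\in\HH_l$ and $l+2n=k$, the element of $|\xi|^{2n}Y+\PP_{<k}$ which
is $h^\infty$-orthogonal to $\PP_{<k}$ is $p(|\xi|^2)Y$, where the
polynomial $p$ depends only on $l,n$ and satisfies $p(0)\ne0$.
\end{lemma}

\begin{proof}
Let $Y$ run over orthonormal bases of the spaces $\HH_l$. The spaces
spanned by $\{|\xi|^{2i}Y\}_{i\ge0}$ are mutually $h^\infty$-orthogonal. On
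each of them, the matrix of $h^\infty$ is a fixed constant times
$(-1)^{i+j}/\sin(x_i+x_j)$, with $x_i=(\frac N2+l+2i)\theta$. The
trigonometric form of Cauchy's determinant is
\[
\det\Big(\frac1{\sin(x_i+y_j)}\Big)
=\frac{\prod_{i<j}\sin(x_j-x_i)\sin(y_j-y_i)}{\prod_{i,j}\sin(x_i+y_j)} .
\]
It shows that all the minors are nonzero. This gives the nondegeneracy
and, by Cramer's rule, $p(0)\ne0$. The Schur complement on $|\xi|^{2n}Y$
is the ratio of two consecutive leading principal minors. Up to the fixed
constant, it equals
\[
\frac1{\sin(2x_n)}\prod_{i<n}\frac{\sin^2(x_n-x_i)}{\sin^2(x_n+x_i)}
=\frac{\nu_{k,n}}{\sin((N+2k)\theta)} .\qedhere
\]
\end{proof}

By Lemmas \ref{l:infty} and \ref{l:cauchy}, $M_k(-\tau^{2s})$ is defined
for large $\tau$. Moreover,
\begin{equation}\label{eq:Mk}
\tau^{2s-N-2k}M_k(-\tau^{2s})\ \text{ represents }\ \tilde h_\tau^{[k]}
\ \text{ with respect to }\sigma_k,\qquad
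\tilde h_\tau^{[k]}\to(h^\infty)^{[k]} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:universal}]
Consider the shape $AK$, with $A=\diag(a)$, and let
$C=\Cp_{\R^N}(AK,\cdot)$ on polynomials. By duality, $C(f)$ is the squared
norm of the functional $\langle\cdot,f\rangle$ on $X$. The functionals
with $f\in\PP_{\le k}$ are represented by the elements of $X_{\le k}$. For
$\phi\in X_k$, $f\in\PP_k$ and $g\in\PP_{<k}$, we have
$\langle\phi,f+g\rangle=P_\phi(\partial)f$. Hence
\[
\sigma_k(P)=\sup_{f\in\PP_k\setminus\{0\}}
\frac{(P(\partial)f)^2}{C^{[k]}(f)} .
\]
As in the proof of Theorem \ref{t:alls}(ii), $\sigma_k$ is real analytic
in $a$. For $a=(\e^{w_1},\dots,\e^{w_N})$, Lemma \ref{l:flat} shows that
$\sigma_k(P)$ is comparable, up to a common factor, to
$\sum_{|\alpha|=k}P_\alpha^2/(\gamma_\alpha a^{2\alpha})$. By Lemma
\ref{l:echelon}, for small $\e$ it is simple with respect to the scalar
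product $c_k^{-1}(h^\infty)^{[k]}$.

So the corresponding discriminant is a nonzero real analytic function of
$a$, which depends only on $s$, $K$ and $k$. Let $\mathcal A$ be the set
where none of these discriminants vanishes. For $a\in\mathcal A$ and any
$\Omega$, \eqref{eq:Mk} shows that $M_k(-\tau^{2s})$ has distinct
eigenvalues for large $\tau$. Proposition \ref{p:key} completes the proof.
\end{proof}

For a ball, the limit in \eqref{eq:Mk} is rotation invariant, and we need
the second term in \eqref{eq:infty}.

\begin{proof}[Proof of Theorem \ref{t:criterion}]
Let $K=\overline B_1$. We first show that $\sigma_k$ is a multiple of
$(\cdot,\cdot)_\Sp$. Let $v=(1-|y|^2)_+^{k-s}$. Its Fourier transform is a
multiple of $|\xi|^{-\mu}J_\mu(|\xi|)$, with $\mu=k-s+N/2$. For
$P\in\PP_k$, set $\phi=P(\partial)v$. Then
\[
\|\phi\|^2=\mathrm{const}\cdot(P,P)_\Sp\int_0^\infty J_\mu(r)^2\,\frac{dr}r
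<\infty .
\]
By the Weber--Schafheitlin formula \cite[\S13.4]{Wat}, see also
\cite{DKK}, the restriction of $(-\Delta)^{-s}v$ to $B_1$ is a multiple of
${}_2F_1(\frac N2-s,-k;\frac N2;|y|^2)$, a polynomial of degree $2k$. Thus
$(-\Delta)^{-s}\phi$ is a polynomial of degree $\le k$ in $B_1$. Since
$C_c^\infty(B_1)$ is dense in $X$, by dilation and mollification, we get
$\phi\in X_{\le k}$. Integration by parts shows that $\phi$ annihilates
$\PP_{<k}$ and that $P_\phi=(-1)^k(\int v)P$. So $\phi\in X_k$, and the
claim follows.

The eigenvalues of $(h^\infty)^{[k]}$ relative to $\sigma_k$ are therefore
proportional to the numbers $\nu_{k,n}$. For $n'<n\le k/2$, the equality
$\nu_{k,n'}=\nu_{k,n}$ reads
\[
\prod_{j=n'+1}^n\sin^2(2j\theta)=\prod_{j=n'+1}^n\sin^2((N+2k-2j)\theta).
\]
Since $2j<N+2k-2j$, this is a nontrivial algebraic equation for
$e^{2i\theta}$ over $\Q$, which \eqref{S2} excludes. So the eigenspaces
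are exactly the spaces $|\xi|^{2n}\HH_l$.

Fix one of them, with eigenvalue $\nu$, and set $\eta=\tau^{-N-4s}$.
Extend $\sigma_k$ to $\PP_{\le k}$ by letting it act on the terms of degree
$k$. For $z$ in a bounded subset of $\C$, consider on $\PP_{\le k}$ the form
\[
Q_{\tau,z}=\tilde h_\tau-(\nu+\eta\tau^{-2l}z)\,\sigma_k .
\]
Its limit $h^\infty-\nu\sigma_k$ has kernel
$\mathcal N=\{p(|\xi|^2)Y:Y\in\HH_l\}$, by Lemma \ref{l:cauchy}, and is
nondegenerate on a complement of $\mathcal N$. The term of lowest degree in
$p(|\xi|^2)Y$ is $p(0)Y$. By \eqref{eq:infty}, $Q_{\tau,z}$ is
$O(\eta\tau^{-l})$ on $\mathcal N\times\PP_{\le k}$, and on $\mathcal N$ it
equals
\[
-\eta\tau^{-2l}\Big(z\,\sigma_k(|\xi|^{2n}Y)+p(0)^2\,\Gamma(Y,Y)+o(1)\Big).
\]
Passing to the Schur complement on $\mathcal N$ changes this by
$O(\eta^2\tau^{-2l})$, which is absorbed in the error term.

For harmonic $Y$, Hobson's formula gives
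$Y(\partial)\mathsf k=c\,Y(x)|x|^{-N-2s-2l}$ with $c\ne0$. Hence
$\Gamma|_{\HH_l}$ is a positive multiple of $\Gamma_l(0)$, and it is simple
(trivially so if $l=0$). By Hurwitz's theorem, for large $\tau$ the form
$Q_{\tau,z}$ is degenerate for $\dim\HH_l$ distinct values of $z$. That is,
$\tilde h_\tau^{[k]}$ has $\dim\HH_l$ distinct eigenvalues near $\nu$. By
\eqref{eq:Mk}, all the eigenvalues of $M_k(-\tau^{2s})$ are distinct for
large $\tau$, and Proposition \ref{p:key} applies.
\end{proof}

\section{Domains in which one ball suffices}\label{s:geo}

We first transfer the criterion to points outside $\Omega$ and to
arbitrary exponents. For $x\notin\overline\Omega$ and $p\in\R$, let
\[
T_l(x,p)(Y)=\int_\Omega|w-x|^p\,Y\Big(\frac{w-x}{|w-x|}\Big)^2dw,
\qquad Y\in\HH_l .
\]

\begin{lemma}\label{l:outside}
Assume that, for every $l\ge1$, the form $T_l(x,p)$ is simple for some
$x\notin\overline\Omega$ and $p\in\R$. Then, for all but countably many
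$s$, the forms $\Gamma_l(x)$ are all simple for almost every $x\in\Omega$.
\end{lemma}

\begin{proof}
Fix $l$ and a component $\Omega'$ of $\Omega$. For $x\in\Omega'$, let
$d(x,p)$ be the discriminant of the form defined like $T_l(x,p)$, with the
integral taken over $\Omega\setminus B_r(x)$ for small $r$. Spherical shells
centered at $x$ contribute multiples of $(\cdot,\cdot)_\Sp$, which do not
affect the discriminant. Hence $d$ is independent of $r$, and it is entire
in $p$. For the same reason:
\begin{itemize}
\item $d(x,-2(N+2s+l))$ is the discriminant of $\Gamma_l(x)$, which is real
analytic in $x$;
\item for $j\in\N$, $d(x,2l+2j)$ is the discriminant of
$\int_\Omega|w-x|^{2j}Y(w-x)^2dw$, which is a polynomial in $x$.
\end{itemize}

Suppose that the discriminant of $\Gamma_l$ vanishes identically on
$\Omega'$ for uncountably many $s$. Then $d\equiv0$ on $\Omega'\times\C$,
so the above polynomials vanish on $\R^N$. Let $x\notin\overline\Omega$.
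The discriminant of $T_l(x,p)$ is a polynomial in the entries of this form.
It can therefore be written as $\int\rho^p\,d\mu(\rho)$, for a signed
measure $\mu$ with compact support in $(0,\infty)$. It vanishes for
$p=2l+2j$, so $\mu=0$ by the Weierstrass theorem. Thus $T_l(x,p)$ is never
simple, a contradiction. There are countably many pairs $(l,\Omega')$, and
the zero set of a nonzero real analytic function is null. The lemma
follows.
\end{proof}

Up to a factor, $T_l(x,p)(Y)=\int Y^2d\mu$ for a probability measure $\mu$
on $\Sp^{N-1}$, which we shall force to concentrate. Use
$\omega'=(\omega_1,\dots,\omega_{N-1})$ as coordinates near the pole $e_N$,
and let $\HH_l=\bigoplus V_j$ be the order decomposition at $e_N$. For a
probability measure $\nu$ on $\R^{N-1}$, with a density and with finite
moments, set $C_\nu(Y)=\int(Y^\sharp)^2d\nu$.

\begin{lemma}\label{l:conc}
Let $\mu_n$ be probability measures on $\Sp^{N-1}$ and let $\e_n\to0$.
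Assume that, under $\mu_n$, every moment of $|\omega-e_N|/\e_n$ is bounded
and the law of $\omega'/\e_n$ converges weakly to $\nu$. Then the
eigenvalues of $\int Y^2d\mu_n$ on $\HH_l$ are $\e_n^{2j}(\beta+o(1))$,
where $\beta$ runs over the eigenvalues of the forms $C_\nu^{[j]}$. In
particular, if these forms are simple, so is $\int Y^2d\mu_n$ for large
$n$.
\end{lemma}

\begin{proof}
For $Y\in V_j$ we have $Y(\omega)=Y^\sharp(\omega')+O(|\omega-e_N|^{j+1})$
on the whole sphere. Hence Lemma \ref{l:graded} applies with $C=C_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:balls}]
By Theorem \ref{t:criterion} and Proposition \ref{p:whole}, we have to show
that $\Gamma_l(x)$ is simple for every $l\ge1$ and almost every
$x\in\Omega$. In cases (b)--(d), we fix $l$ and check the assumption of
Lemma \ref{l:outside}.

\smallskip
(a) Identify $\R^2$ with $\C$. The space $\HH_l$ is spanned by the real and
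imaginary parts of $w^l$. So $\Gamma_l(x)$ is simple if and only if
\[
f(x)=\int_{\C\setminus\Omega}\frac{(w-x)^{2l}}{|w-x|^{4+4s+4l}}\,dw
=\int_{\C\setminus\Omega}\frac{(\bar w-\bar x)^{-2l}}{|w-x|^{4+4s}}\,dw
\ne0 .
\]
Applying $2l$ times the complex derivative $\partial/\partial x$, we obtain
\[
\prod_{j=0}^{2l-1}(2+2s+j)\int_{\C\setminus\Omega}|w-x|^{-4-4s-4l}\,dw>0 .
\]
So the real analytic function $f$ vanishes on no open subset of $\Omega$,
and its zero set is null.

\smallskip
(b) For $b\in(0,\infty)^{N-1}$, let $\nu_b$ be the Gaussian measure with
density proportional to $\exp(-\frac12\sum b_iy_i^2)$. The spaces $V_j$
have bases whose scalar products and Taylor coefficients are rational.
Therefore the product of the discriminants of the forms $C_{\nu_b}^{[j]}$
equals $\Pi(b)/\Pi_1(b)$, where $\Pi,\Pi_1$ are homogeneous polynomials
over $\Q$ and $\Pi_1(b)>0$. By scaling,
$\int P^2d\nu_b\asymp\sum_\alpha b^{-\alpha}P_\alpha^2$ for polynomials of
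bounded degree. So $\Pi\not\equiv0$ by Lemma \ref{l:echelon}.

Choose coordinates in which, near the given boundary point $0$,
\[
\Omega=\Big\{w_N>\varphi(w')\Big\},\qquad
\varphi(w')=\tfrac12\sum\kappa_iw_i^2+o(|w'|^2).
\]
Let $x=-te_N$, with $t>0$ small. Then $0$ is the unique point of
$\overline\Omega$ nearest to $x$. With $v=w_N-\varphi(w')>0$, we have
\[
|w-x|^2=t^2+\sum_{i<N}(1+t\kappa_i)w_i^2+2tv+o(|w'|^2+v).
\]
By Laplace's method, as $p\to-\infty$ the assumptions of Lemma
\ref{l:conc} hold with scale $|p|^{-1/2}$ and limit $\nu_b$, where
$b_i=1+t\kappa_i$. So it suffices to find a small $t$ with $\Pi(b)\ne0$.

If there were none, homogeneity would give
\[
\Pi(z,\,z+\kappa_2-\kappa_1,\dots,z+\kappa_{N-1}-\kappa_1)=0
\quad\text{for all }z .
\]
Expand the nonzero polynomial $\Pi(z,z+d_2,\dots,z+d_{N-1})$ in powers of
$z$. Some coefficient is a nonzero homogeneous polynomial in $d$ over $\Q$,
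and it would vanish at $d_i=\kappa_i-\kappa_1$. This contradicts the
independence of the curvatures.

\smallskip
(c) Let $\Omega\subset\{w_N<0\}$ have a facet $F\subset\{w_N=0\}$. Choose
faces $\{0\}=F_0\subset F_1\subset\dots\subset F_{N-1}=F$ and orthonormal
coordinates $y$ such that $F_i$ spans $e_1,\dots,e_i$. Let $\ell_i$ be a
linear function which is nonnegative on $F$ and vanishes on $F$ exactly
along $F_{i-1}$. It depends only on $y_i,\dots,y_{N-1}$. Checking on the
vertices, we see that $|y_i|\le C\ell_i(y)$ on $F$.

For $1\ge a_1\ge\dots\ge a_{N-1}>0$, let $A=\diag(a)$ and define
$\eta\in\R^{N-1}$ by $\eta\cdot y=-\sum\ell_i(y)/a_i$. Let $\nu$ be the
probability measure proportional to $e^{\eta\cdot y}\mathbf 1_F\,dy$.
Uniformly in $a$,
\[
e^{-C|z|}\le e^{\eta\cdot Az}\le e^{-c|z|}\qquad\text{for }z\in A^{-1}F .
\]
Fix $v_i\in F_i\setminus F_{i-1}$. The set $A^{-1}F$ contains the simplex
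with vertices $0$ and $a_iA^{-1}v_i$. This simplex stays bounded, and its
volume is positive and independent of $a$. Hence
$\int P^2d\nu\asymp\sum a^{2\alpha}P_\alpha^2$ for polynomials of bounded
degree. By Lemma \ref{l:echelon}, we can fix $a$ so that all the forms
$C_\nu^{[j]}$ are simple.

Now let $\xi=(\eta,R)$, $x=-R\xi$ and $p=R|\xi|^2$, with $R\to\infty$.
Uniformly for $w\in\Omega$,
\[
|w-x|^p=|x|^p\exp\big(\xi\cdot w+O(1/R)\big).
\]
So the normalized measures $|w-x|^p\mathbf 1_\Omega\,dw$ converge weakly to
the measure $\nu$ on $F$. Let $O_R\to I$ be rotations mapping $\xi/|\xi|$ to
$e_N$, and let $\omega=O_R(w-x)/|w-x|$. Then $|x|\,\omega'\to w'$ uniformly,
and $|x|\,|\omega-e_N|$ is bounded. Rotations do not change the eigenvalues
of $T_l$. By Lemma \ref{l:conc}, $T_l(x,p)$ is simple for large $R$.

\smallskip
(d) By (b), we may assume that all boundary points are umbilical. Then
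$\partial\Omega$ is a finite disjoint union of spheres, and these are not
all concentric. Grouping them by their centers $c$, we have
$\mathbf 1_\Omega(w)=\sum_cf_c(|w-c|)$ almost everywhere. Here $f_c$ is a
step function, which vanishes beyond the largest radius $r_c$ and equals
$\pm1$ just below it. For $p>0$, we split $T_l(x,p)=\sum_cT^c$ accordingly.

Let $n_c=(c-x)/|c-x|$ and $L_c=|c-x|+r_c$. Choose
$x\notin\overline\Omega$, different from the centers, so that the $L_c$ are
pairwise distinct and $P_l^j(n_c\cdot n_{c'})\ne0$ for $c\ne c'$ and
$1\le j\le l$, where $P_l^j$ are the associated Legendre functions. Almost
every $x\notin\overline\Omega$ has these properties.

The order decomposition of $\HH_l$ at $n_c$ consists of the spaces $V_j^c$
of harmonics of azimuthal order $j$ about $n_c$, for $0\le j\le l$. They
have dimension $2$ for $j\ge1$. By axial symmetry, they are eigenspaces of
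$T^c$. As $p\to+\infty$, Laplace's method at the farthest point
$c+r_cn_c$ and Lemma \ref{l:conc} show that the eigenvalue on $V_j^c$ has
modulus comparable to $L_c^p\,p^{-2-j}$.

Let $c$ and $c'$ be the centers with the largest and second largest value
of $L$. The gaps between the $l+1$ eigenvalues of $T^c$ are at least a
constant times $L_c^p\,p^{-2-l}$. The remainder is exponentially smaller,
and for some $C\ne0$ it satisfies
\[
\big(T_l(x,p)-T^c\big)(Y)=C\,L_{c'}^p\,p^{-2}\big(Y(n_{c'})^2+o(1)\big).
\]
By the choice of $x$, the form $Y(n_{c'})^2$ has rank one on each plane
$V_j^c$, $j\ge1$, so it is simple there. First-order perturbation theory
shows that $T_l(x,p)$ is simple for large $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFN} L. Abatangelo, V. Felli, B. Noris, \emph{On simple
eigenvalues of the fractional Laplacian under removal of small fractional
capacity sets}, Commun. Contemp. Math. 22 (2020), 1950071.

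\bibitem{AGL} L. Abatangelo, M. Grossi, Y. Li, \emph{Qualitative
properties of eigenfunctions in domains with small holes},
arXiv:2607.29487.

\bibitem{ALM} L. Abatangelo, C. L\'ena, P. Musolino, \emph{Ramification of
multiple eigenvalues for the Dirichlet-Laplacian in perforated domains},
J. Funct. Anal. 283 (2022), 109718.

\bibitem{ALMc} L. Abatangelo, C. L\'ena, P. Musolino, \emph{Corrigendum to
``Ramification of multiple eigenvalues for the Dirichlet-Laplacian in
perforated domains''}, arXiv:2606.03996.

\bibitem{Chi} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{CDDM} M. Costabel, M. Dalla Riva, M. Dauge, P. Musolino,
\emph{Converging expansions for Lipschitz self-similar perforations of a
plane sector}, Integral Equations Operator Theory 88 (2017), 401--449.

\bibitem{Cou} G. Courtois, \emph{Spectrum of manifolds with holes},
J. Funct. Anal. 134 (1995), 194--221.

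\bibitem{DLM} M. Dalla Riva, M. Lanza de Cristoforis, P. Musolino,
\emph{Singularly Perturbed Boundary Value Problems: A Functional Analytic
Approach}, Springer, 2021.

\bibitem{DKK} B. Dyda, A. Kuznetsov, M. Kwa\'snicki, \emph{Fractional
Laplace operator and Meijer G-function}, Constr. Approx. 45 (2017),
427--448.

\bibitem{FF} M. M. Fall, V. Felli, \emph{Unique continuation property and
local asymptotics of solutions to fractional elliptic equations}, Comm.
Partial Differential Equations 39 (2014), 354--397.

\bibitem{FGMP} M. M. Fall, M. Ghimenti, A. M. Micheletti, A. Pistoia,
\emph{Generic properties of eigenvalues of the fractional Laplacian},
Calc. Var. Partial Differential Equations 62 (2023), 233.

\bibitem{FLO} V. Felli, L. Liverani, R. Ognibene, \emph{On the splitting of
Neumann eigenvalues in perforated domains}, arXiv:2601.13129.

\bibitem{FRS} V. Felli, P. Roychowdhury, G. Siclari, \emph{On the splitting
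of fractional Dirichlet eigenvalues in perforated domains},
arXiv:2611.29580.

\bibitem{Flu} M. Flucher, \emph{Approximation of Dirichlet eigenvalues on
domains with small holes}, J. Math. Anal. Appl. 193 (1995), 169--199.

\bibitem{GSU} T. Ghosh, M. Salo, G. Uhlmann, \emph{The Calder\'on problem
for the fractional Schr\"odinger equation}, Anal. PDE 13 (2020), 455--475.

\bibitem{HJ} L. Hillairet, C. Judge, \emph{The eigenvalues of the Laplacian
on domains with small slits}, Trans. Amer. Math. Soc. 362 (2010),
6231--6259.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I}, Springer, 1983.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.

\bibitem{Mic} A. M. Micheletti, \emph{Perturbazione dello spettro
dell'operatore di Laplace, in relazione ad una variazione del campo}, Ann.
Scuola Norm. Sup. Pisa (3) 26 (1972), 151--169.

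\bibitem{Uhl} K. Uhlenbeck, \emph{Generic properties of eigenfunctions},
Amer. J. Math. 98 (1976), 1059--1078.

\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
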